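\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{quest}[theorem]{Question}

\newcommand{\wt}{\operatorname{wt}}
\newcommand{\SPD}{\operatorname{SPD}}
\newcommand{\CP}{\operatorname{CP}}
\newcommand{\DBPD}{\operatorname{DBPD}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\Gro}{\mathfrak{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rt}{\mathsf{r}}
\newcommand{\jt}{\mathsf{j}}
\newcommand{\ins}{{\rightsquigarrow}}

\title[The equivariant canonical bijection]{The equivariant canonical bijection between bumpless pipe dreams and pairs of pipe dreams}
\author{Claude}
\date{Autonomous unpublished manuscript}

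\begin{document}

\begin{abstract}
We construct an explicit bijection between the monomials in the bumpless pipe dream and pipe dream formulas for double Grothendieck polynomials. It passes through pairs of ordinary pipe dreams. For double Schubert polynomials, the map to pairs is the unique bijection that preserves the equivariant Monk's rule, and it specializes to the canonical bijection of Gao and Huang.
\end{abstract}
\maketitle

\section{Introduction}

Write $x\oplus y=x+y+\beta xy$. The double Grothendieck polynomials $\Gro_\pi$, $\pi\in S_n$, represent Schubert classes in the equivariant $K$-theory of the flag variety. In the form given by Fomin and Kirillov \cite{FK}, they are determined by
\[
\Gro_\pi=\begin{cases}
\prod_{i+j\le n}(x_i\oplus y_j)&\text{if }\pi=n\ n{-}1\ \cdots\ 1,\\
\partial_i\big((1+\beta x_{i+1})\Gro_{\pi s_i}\big)&\text{if }\ell(\pi s_i)>\ell(\pi),
\end{cases}
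\]
where $\partial_i$ is the divided difference in $x_i,x_{i+1}$. At $\beta=0$ we obtain the double Schubert polynomials $\Sch_\pi$, with the usual sign of $y$ reversed. Setting also $y=0$ gives the single Schubert polynomials.

The monomials of $\Gro_\pi$ are counted by \emph{super pipe dreams} ($\SPD$), and also by pairs of ordinary pipe dreams, which we call \emph{Cauchy pairs} ($\CP$). Definitions are in Section~\ref{sec:prelim}.

\begin{theorem}[\cite{FK}; see also \cite{Den}]\label{thm:PD}
We have
\[\Gro_\pi=\sum_{D\in\SPD(\pi)}\beta^{|D|-\ell(\pi)}\wt(D)=\sum_{D\in\CP(\pi)}\beta^{|D|-\ell(\pi)}\wt(D).\]
\end{theorem}

A different expansion uses \emph{decorated bumpless pipe dreams} ($\DBPD$). It is due to Lam, Lee and Shimozono for $\beta=0$, and to Weigandt, building on work of Lascoux, in general.

\begin{theorem}[\cite{LLS,Wei}]\label{thm:BPD}
We have $\Gro_\pi=\sum_{D\in\DBPD(\pi)}\beta^{|D|-\ell(\pi)}\wt(D)$.
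\end{theorem}

For single Schubert polynomials, Gao and Huang \cite{GH} found a bijection $\varphi$ from bumpless pipe dreams to pipe dreams and proved that it is canonical, in the sense that it preserves Monk's rule. Other constructions were given by Knutson and Udell \cite{KU} and by Yu \cite{Yu}. Huang, Shimozono and Yu \cite{HSY} gave a bijection for single Grothendieck polynomials. All of these bijections keep track of one alphabet only.

With two alphabets, the unexpanded products of binomials in the two formulas cannot be matched, already for $\pi=132$ \cite{Wei}, so one has to work with monomials. At that level, Huang \cite{Hua} proved the equivariant Monk's rule bijectively on bumpless pipe dreams, and Dennin \cite{Den} gave a bijection from super pipe dreams to Cauchy pairs. The comparisons of the bumpless and classical double formulas that we know of are algebraic; see for instance \cite{Xio,KZJ}.

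\begin{quest}\label{que:main}
Is there an explicit bijection between the two models that preserves the weights in both alphabets? Can it be chosen to preserve the equivariant Monk's rule?
\end{quest}

We construct a weight-preserving bijection $\Phi:\DBPD(\pi)\to\CP(\pi)$ for every $\pi$, at the level of double Grothendieck polynomials. It also yields a bijection $\DBPD(\pi)\to\SPD(\pi)$ (Theorem~\ref{thm:bijection}). Our main result is that, for double Schubert polynomials, $\Phi$ preserves the equivariant Monk's rule (Theorem~\ref{thm:main}). This property characterizes $\Phi$. As a consequence, $\Phi$ commutes with transposition and contains both $\varphi$ and the column-weight version of $\varphi$ (Corollary~\ref{cor:unique}). The proof does not rely on the main theorem of \cite{GH}.

The choice of target matters. If Cauchy pairs are replaced by super pipe dreams with their usual insertion, no bijection preserves Monk's rule, even in $S_3$ (Proposition~\ref{prop:no}). We also note a limitation: our bijection is $K$-theoretic, but the statement about Monk's rule is cohomological. We do not prove a $K$-theoretic analogue of Theorem~\ref{thm:main}.

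The construction combines several earlier ideas. Moving one variable at a time into an unused row is the mechanism of Dennin's flow operators \cite{Den}, and emptying a bumpless pipe dream from the bottom by row moves is the strategy of \cite{HSY}. Yang--Baxter equations for these models appear in \cite{FK,BS,Xio,KZJ}. We use the fact that one such equation is almost multiplicity-free, so that it is essentially a bijection already.

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:bij} constructs $\Phi$. Section~\ref{sec:Monk} states the main theorem, reduces it to a lemma about two adjacent rows, and proves that lemma.

\section{Preliminaries}\label{sec:prelim}

Let $S_\infty=\bigcup_n S_n$. We write $t_{a,b}$ for a transposition, $s_a=t_{a,a+1}$, and $\gtrdot$ for a cover in Bruhat order. The $0$-Hecke algebra has generators $u_a$ satisfying $u_a^2=u_a$ and the braid and commutation relations, and has a basis $\{u_\pi\}$. The \emph{permutation} of a word $(a_1,\dots,a_k)$ is the $\pi$ with $u_{a_1}\cdots u_{a_k}=u_\pi$.

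Each object $D$ below has a word, hence a permutation, and carries finitely many \emph{tokens}, which are copies of the variables $x_i,y_j$. Its \emph{weight} $\wt(D)$ is the product of its tokens, and $|D|$ is their number. An object with permutation $\pi$ has $|D|\ge\ell(\pi)$, and is \emph{reduced} if equality holds. A subscript $0$, as in $\CP_0(\pi)$, denotes the set of reduced objects. These count the monomials of $\Sch_\pi$. Cells are indexed as in a matrix.

\subsection{Pipe dreams and compatible sequences}

A \emph{pipe dream} is a finite set of cells of $\Z_{>0}^2$, called crosses. The cell $(i,j)$ has the \emph{letter} $i+j-1$. The word of a pipe dream lists the letters of its crosses by rows from top to bottom, each row from right to left. This word and the list of row indices form a compatible sequence \cite{BJS,BB}. We do not require the word to be reduced.

\begin{defin}[Super pipe dream \cite{Den}]
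A \emph{super pipe dream} is a pipe dream in which each cross $(i,j)$ carries a nonempty subset of $\{x_i,y_j\}$. Those with permutation $\pi$ form the set $\SPD(\pi)$.
\end{defin}

\begin{defin}[Cauchy pair]
A \emph{Cauchy pair} is a pair $(Q,P)$ of pipe dreams. Each cross in row $j$ of $Q$ carries $y_j$, and each cross in row $i$ of $P$ carries $x_i$. The word of the pair is the reverse of the word of $Q$, followed by the word of $P$. Those with permutation $\pi$ form the set $\CP(\pi)$.
\end{defin}

We view a word as a wiring diagram, in which the letter $a$ crosses the pipes in positions $a$ and $a+1$.

\subsection{Bumpless pipe dreams}

We use six tiles: blank, horizontal ($-$), vertical ($|$), crossing ($+$), the tile $\rt$ joining the south and east edges, and the tile $\jt$ joining the west and north edges. A \emph{bump} is the superposition of $\rt$ and $\jt$.

\begin{defin}[Decorated bumpless pipe dream \cite{LLS,Wei,Hua}]
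A \emph{bumpless pipe dream} is a tiling of the $N\times N$ grid by the six tiles, forming $N$ pipes that run from the south border to the east border. Pipes may cross more than once. It is \emph{decorated} if each blank $(i,j)$ carries a nonempty subset of $\{x_i,y_j\}$ and each $\jt$-tile $(i,j)$ carries an arbitrary subset of $\{x_i,y_j\}$. Those with permutation $\pi$ form the set $\DBPD(\pi)$.
\end{defin}

To read the word, sweep a staircase cut from southwest to northeast, one tile at a time. Number the pipes on the cut from northwest to southeast, and record the letter $a$ on passing a crossing of the $a$th and $(a+1)$st pipes. Different sweeps give words that differ by commutations.

We use two standard facts (see \cite{Wei}). First, the number of blanks equals the number of $+$-tiles. So in a reduced object no two pipes cross twice, each blank carries one token, and no $\jt$-tile carries any; the pipe ending in row $i$ then starts in column $\pi(i)$. Second, if $\pi\in S_n$, the diagram agrees with the unique diagram of the identity outside the northwest $n\times n$ corner. So $\DBPD(\pi)$ does not depend on $N\ge n$.

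\emph{Transposition} reflects a diagram in the main diagonal and exchanges $x_i$ with $y_i$. It reverses the word and inverts the permutation. On Cauchy pairs it exchanges $P$ and $Q$.

\section{Description of the bijection}\label{sec:bij}

We extend the rows of the grid to the east and the columns to the south, and call them \emph{lines}. A line is \emph{live} if a variable is attached to it, and \emph{dead} otherwise. A tile may carry only the variables of the live lines through it.

\begin{defin}[Switch]
At a \emph{row switch}, a live horizontal line with variable $x$ exchanges heights with an adjacent dead one. The live line is the lower one on the west side and the upper one on the east side. The switch is \emph{full} if it carries the token $x$, and \emph{empty} otherwise. Pipes pass it from west to east as follows.
\begin{enumerate}
\item Two pipes cross if the switch is full, and keep their heights if it is empty.
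\item A single upper pipe descends if the switch is full, and keeps its height if it is empty.
\item A single lower pipe keeps its height, whether the switch is full or empty.
\item A switch with no pipe must be empty.
\end{enumerate}
Only a crossing of two pipes contributes a letter. \emph{Column switches} are defined by transposition.
\end{defin}

A \emph{mixed diagram} is a decorated bumpless pipe dream with live and dead lines, together with a sequence of row switches east of the grid and a sequence of column switches south of it. Each of these switches holds two pipes. The word is read along the pipes: first the column switches, then the grid, then the row switches.

To create switches, we pass them through the grid one column at a time. Consider a row switch and the two tiles next to it in one column.

\begin{lemma}\label{lem:YB}
Fix which of the six outer edges of this configuration are occupied. There is an explicit bijection from the fillings with the switch west of the column to the fillings with the switch east of it. It preserves the weight and the product of the letters in the $0$-Hecke algebra.
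\end{lemma}

\begin{proof}
Let $y$ be the variable of the column, with $y=0$ if the column is dead. Put $X=1+x$, $Y=1+y$ and $w=XY-1=x+y+xy$. Number the incoming edges (upper west, lower west, south) as $1,2,3$, and the outgoing edges (north, upper east, lower east) as $1,2,3$. Let $H_k$ be the transfer matrix of a switch in positions $k,k+1$. Let $B_k(z)$ be that of a tile, where $z=XY$ in the live row and $z=Y$ in the dead row. Thus a blank has weight $z-1$ and a $\jt$-tile has weight $z$. The two generating functions are
\begin{equation}\label{eq:YB}
H_1\,B_2(Y)\,B_1(XY)\qquad\text{and}\qquad B_2(XY)\,B_1(Y)\,H_2 .
\end{equation}

With no pipe, both equal $yw$. With three pipes, both equal $u_2u_1+xu_1u_2u_1$, up to a shift of the indices.

With one pipe, we index by its position. With two pipes, we index by the vacant position and write $u$ for their crossing. Each factor then consists of a $2\times2$ block in positions $k,k+1$ and one more diagonal entry:
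\[
\begin{array}{c|cc}
& H_k & B_k(z)\\ \hline
\text{one pipe} & \rule{0pt}{4ex}\begin{pmatrix}1&x\\0&X\end{pmatrix},\ 1 & \begin{pmatrix}z&1\\1&1\end{pmatrix},\ z-1\\[3ex]
\text{two pipes} & \begin{pmatrix}X&0\\x&1\end{pmatrix},\ 1+xu & \begin{pmatrix}1&1\\1&z\end{pmatrix},\ u
\end{array}
\]
Multiplying out, and using $u^2=u$, we find that both products in \eqref{eq:YB} equal
\[
\begin{pmatrix}Yw&w&xw\\XY&XY&Xw\\1&1&w\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}Xu&Xu&0\\1+xu&XY+xu&u\\1+xu&XY(1+xu)&XYu\end{pmatrix}
\]
for one and two pipes, respectively.

Every coefficient in these expressions is $0$ or $1$, except that $xy$ has coefficient $2$ in $Yw$ and in $Xw$. So the bijection is forced apart from these two terms. In the term $xy$ of $Yw$, each side has exactly one filling with $y$ on a $\jt$-tile, and we match these. In the term $xy$ of $Xw$, each side has exactly one filling with a blank carrying $y$ alone, and we match these. In each case we then match the two remaining fillings.
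\end{proof}

\begin{defin}[Row move]
Suppose that row $r$ of the grid of a mixed diagram is live and row $r+1$ is dead. Place an empty switch between these rows at the west border, where there are no pipes, and pass it through all the columns by Lemma~\ref{lem:YB}. Now row $r$ is dead, row $r+1$ is live, and there is a new switch with letter $r$ immediately east of the grid. We call this bijection the \emph{row move} $\rho_r$. \emph{Column moves} are defined by transposition.
\end{defin}

\begin{defin}[The bijection]\label{def:Phi}
Let $\pi\in S_n$ and $B\in\DBPD(\pi)$. Draw $B$ in the $2n\times2n$ grid, with the first $n$ rows and columns live and the others dead.
\begin{enumerate}
\item For $i=n,n-1,\dots,1$, apply $\rho_i,\rho_{i+1},\dots,\rho_{i+n-1}$ in this order. This moves the line of $x_i$ to row $i+n$.
\item Do the same for the columns.
\end{enumerate}
Let $P$ have a cross at $(i,a-i+1)$ when the switch with letter $a$ on the line of $x_i$ is full. Define $Q$ in the same way from the column switches, and set $\Phi(B)=(Q,P)$.
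\end{defin}

The result does not depend on $n$. Increasing $n$ only adds moves of lines that have no tokens left in the grid, and passages of a switch along two parallel pipes. Neither changes the diagram.

\begin{ex}
Below on the left is an element $B\in\DBPD_0(2143)$, where a blank is shown by its token. The first move that changes anything is $\rho_1$. It produces the grid on the right and a full switch with letter $1$.
\[
\begin{array}{|c|c|c|c|}\hline y_1&x_1&\rt&-\\\hline \rt&-&+&-\\\hline |&\rt&\jt&\rt\\\hline |&|&\rt&+\\\hline\end{array}
\quad\longmapsto\quad
\begin{array}{|c|c|c|c|}\hline y_1&\rt&-&-\\\hline \rt&\jt&\rt&-\\\hline |&\rt&\jt&\rt\\\hline |&|&\rt&+\\\hline\end{array}
\]
The new grid has permutation $s_3$ and weight $y_1$. Hence $Q=\{(1,3)\}$ and $P=\{(1,1)\}$.
\end{ex}

\begin{theorem}\label{thm:bijection}
For every $\pi\in S_\infty$, the map $\Phi$ is a weight-preserving bijection $\DBPD(\pi)\to\CP(\pi)$. The same procedure gives a weight-preserving bijection $\Psi:\SPD(\pi)\to\CP(\pi)$. Hence $\Psi^{-1}\Phi:\DBPD(\pi)\to\SPD(\pi)$ is a weight-preserving bijection. All three restrict to bijections between reduced objects.
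\end{theorem}

\begin{proof}
Each move is a bijection preserving weight and permutation. So it suffices to identify the mixed diagrams with permutation $\pi$ on the final arrangement of lines. All their letters are less than $n$. The permutation of the grid therefore lies in $S_n$, and all blanks lie in the $n\times n$ corner. The lines through that corner are dead, so there are no blanks, and the grid is the token-free diagram of the identity.

The pipes meet the row switches on the lines of $x_1,\dots,x_n$ in this order. On the line of $x_i$ they meet the letters $i+n-1,\dots,i$ in this order. Thus the row switches spell the word of $P$. Likewise the column switches spell the reverse of the word of $Q$. Every element of $\CP(\pi)$ arises exactly once in this way, because its letters are less than $n$.

For super pipe dreams the pipes run from north to west, so we reflect the switches and pass them from east to west. A switch between rows $r,r+1$ lying just east of column $j$ has letter $k+1$, where $k=r+j-1$. Lemma~\ref{lem:YB} is replaced by the identity of Fomin and Kirillov
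\[
(1+xu_{k+1})(1+wu_k)(1+yu_{k+1})=(1+yu_k)(1+wu_{k+1})(1+xu_k).
\]
Both sides equal
\[1+w(u_k+u_{k+1})+yw\,u_ku_{k+1}+xw\,u_{k+1}u_k+xyw\,u_ku_{k+1}u_k.\]
This is multiplicity-free, so the identity determines a bijection. A switch east of column $2n$ has letter at least $n$, so it is necessarily empty. Passing it to the west border defines a row move that creates a switch with letter $r$. Now apply the moves of Definition~\ref{def:Phi}. At the end, any cross in the grid would lie in the dead $n\times n$ corner, so the grid is empty and the switches again form a Cauchy pair.

The last assertion holds because the number of tokens is preserved.
\end{proof}

The map $\Psi$ is included for completeness: a bijection $\SPD(\pi)\to\CP(\pi)$ was first given by Dennin \cite{Den}. If $D$ has no $y$-tokens, every local move keeps the word and its tokens, so $\Psi(D)=(\varnothing,D)$.

\section{Preserving Monk's rule}\label{sec:Monk}

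From now on all objects are reduced. The equivariant Monk's rule has the following form; see \cite{Hua}.

\begin{theorem}[Monk's rule]
For $\pi\in S_\infty$ and $\alpha\ge1$,
\begin{equation}\label{eq:Monk}
(x_\alpha+y_{\pi(\alpha)})\Sch_\pi+\sum_{\substack{s<\alpha\\ \pi t_{s,\alpha}\gtrdot\pi}}\Sch_{\pi t_{s,\alpha}}
=\sum_{\substack{l>\alpha\\ \pi t_{\alpha,l}\gtrdot\pi}}\Sch_{\pi t_{\alpha,l}}.
\end{equation}
\end{theorem}

Fix $\pi$ and $\alpha$, and choose $n$ so that all permutations in \eqref{eq:Monk} lie in $S_n$. In each model we consider three kinds of \emph{Monk maps}, corresponding to the terms on the left. The maps $x_\alpha\ins$ and $y_{\pi(\alpha)}\ins$ act on objects with permutation $\pi$ and add the indicated token. The map $m_{s,\alpha}$ acts on objects with permutation $\pi t_{s,\alpha}$ and preserves the weight. Such an object has a unique crossing whose removal leaves the permutation $\pi$. We call it the \emph{initial crossing}.

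\subsection{Monk's rule on pipe dreams}

On Cauchy pairs we use the classical bumping procedure \cite{BB,Lit,BHY}, applied to the word of the pair. To \emph{bump} a cross of $P$ or $Q$ is to move it to the nearest empty cell on its right in the same row.

\begin{defin}\label{def:monkCP}
The Monk maps on a reduced Cauchy pair $(Q,P)$ begin as follows.
\begin{itemize}
\item $x_\alpha\ins$ adds a cross in the leftmost empty cell of row $\alpha$ of $P$.
\item $y_{\pi(\alpha)}\ins$ adds a cross in the leftmost empty cell of row $\pi(\alpha)$ of $Q$.
\item $m_{s,\alpha}$ bumps the initial crossing.
\end{itemize}
Then, as long as the two pipes at the newest cross also cross somewhere else in the word of the pair, bump that other cross.
\end{defin}

When $Q$ is empty, $x_\alpha\ins$ and $m_{s,\alpha}$ are the maps on pipe dreams used in \cite{GH}.

\subsection{Monk's rule on bumpless pipe dreams}

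We recall the \emph{min-droop} \cite[Lemma~1]{Hua}. Suppose that a reduced diagram, possibly with one bump, has an $\rt$-turn at $(i,j)$. This is the bump if there is one, and an $\rt$-tile otherwise. Let $(i',j)$ and $(i,j')$ be the first tiles other than $+$ below it and to its right. In the rectangle that they span:
\begin{itemize}
\item the interior tiles are $+$;
\item apart from the corners, the tiles on the right side are horizontal and those on the bottom side are vertical;
\item the \emph{target} $(i',j')$ is a blank or an $\rt$-tile.
\end{itemize}
The min-droop reroutes the pipe along the bottom and right sides of the rectangle. It does not change which pairs of pipes cross.

We state Huang's procedure directly for mixed diagrams. Except just after a new crossing is made, the current diagram is a reduced diagram of $\pi$, possibly with one bump or one \emph{loose} token. We write $p$ for its pipe from column $\pi(\alpha)$ to row $\alpha$.

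\begin{defin}\label{def:monkmixed}
The \emph{Monk procedure} consists of three steps.
\begin{enumerate}[(M1)]
\item \emph{Slide.} The loose token moves along its own line, west for an $x$-token and north for a $y$-token, for as long as $p$ follows that line. If it stops at an $\rt$-tile, go to (M2). If it stops at an empty switch, it fills the switch; go to (M3).
\item \emph{Droop.} Perform the min-droop at the current $\rt$-turn of $p$. If the turn was an $\rt$-tile, it becomes a blank and receives the loose token. If the target was a blank, its token becomes loose; go to (M1). If the target was an $\rt$-tile, replace the resulting bump by $+$ and go to (M3).
\item \emph{Swap.} If the two pipes at the new crossing cross nowhere else, stop. Otherwise \emph{undo} their other crossing. A $+$-tile is undone by making it a bump; then go to (M2). A switch is undone by making its token loose; then go to (M1).
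\end{enumerate}
The map $x_\alpha\ins$ starts with a loose $x_\alpha$ at the east end of $p$. The map $y_{\pi(\alpha)}\ins$ starts with a loose $y_{\pi(\alpha)}$ at the south end of $p$. The map $m_{s,\alpha}$ starts by undoing the initial crossing.
\end{defin}

These steps fit together for the following reason. A new crossing is always made at a place where $p$ is the northwest one of two touching pipes. Two pipes change sides at their only crossing, so after a swap $p$ is the southeast pipe at the undone crossing. The same is true at the initial crossing. Hence $p$ owns the $\rt$-turn of the bump, or the edge along which the loose token leaves the switch. Min-droops exist because row and column $n+1$ contain no $+$-tile. Transposition carries the procedure for $(\pi,\alpha)$ to the procedure for $(\pi^{-1},\pi(\alpha))$.

When there are no switches, this is the procedure of Huang. When there are also no $y$-tokens, it is the one used in \cite{GH}.

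\begin{theorem}[{\cite[Section 3]{Hua}}]\label{thm:Huang}
On reduced decorated bumpless pipe dreams the Monk procedure terminates. The maps $x_\alpha\ins$, $y_{\pi(\alpha)}\ins$ and $m_{s,\alpha}$ together form a bijection
\[
\DBPD_0(\pi)\sqcup\DBPD_0(\pi)\sqcup\bigsqcup_{\substack{s<\alpha\\ \pi t_{s,\alpha}\gtrdot\pi}}\DBPD_0(\pi t_{s,\alpha})
\longrightarrow\bigsqcup_{\substack{l>\alpha\\ \pi t_{\alpha,l}\gtrdot\pi}}\DBPD_0(\pi t_{\alpha,l}).
\]
\end{theorem}

\subsection{The main theorem and the proof}

\begin{theorem}\label{thm:main}
The bijection $\Phi$ preserves the equivariant Monk's rule. That is, let $\pi\in S_\infty$ and $\alpha\ge1$. For all $B\in\DBPD_0(\pi)$,
\[
\Phi(x_\alpha\ins B)=x_\alpha\ins\Phi(B)\quad\text{and}\quad
\Phi(y_{\pi(\alpha)}\ins B)=y_{\pi(\alpha)}\ins\Phi(B).
\]
For all $s<\alpha$ with $\pi t_{s,\alpha}\gtrdot\pi$ and all $B\in\DBPD_0(\pi t_{s,\alpha})$,
\[
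\Phi(m_{s,\alpha}(B))=m_{s,\alpha}(\Phi(B)).
\]
\end{theorem}

In particular, the maps of Definition~\ref{def:monkCP} terminate and give a bijective proof of \eqref{eq:Monk}. The theorem rests on the following lemma, which is proved in Section~\ref{sub:commute}.

\begin{lemma}\label{lem:commute}
Let $D$ be a reduced mixed diagram to which a row move $\rho$ applies. If a Monk map sends $D$ to $E$, then it sends $\rho D$ to $\rho E$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By transposition, Lemma~\ref{lem:commute} also holds for column moves. Starting from Theorem~\ref{thm:Huang}, we apply it to each move in Definition~\ref{def:Phi}. It remains to compare Definitions~\ref{def:monkCP} and~\ref{def:monkmixed} on the final arrangement of lines.

There the grid has no crossing, so no swap affects it. On each live line, the switch nearest the grid has letter at least $n$. It is empty in a diagram of $\pi$, so no loose token reaches the grid. Thus only the switches change.

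A new token enters its line at the switch with the smallest letter. A loose token passes the full switches on its line in increasing order of their letters, and fills the first empty one. These are exactly the insertions and bumps of Definition~\ref{def:monkCP}, and (M3) is the rule given there for choosing the next cross.
\end{proof}

\begin{cor}\label{cor:unique}
\begin{enumerate}
\item The maps $\Phi$ are the only family of maps $\DBPD_0(\sigma)\to\CP_0(\sigma)$, $\sigma\in S_\infty$, that commutes with all Monk maps.
\item On reduced objects, $\Phi$ commutes with transposition.
\item If $B$ is reduced and has only $x$-tokens, then $\Phi(B)=(\varnothing,\varphi(B))$, where $\varphi$ is the bijection of \cite{GH}. If it has only $y$-tokens, then $\Phi(B)=(\varphi(B^{T}),\varnothing)$, where $B^T$ is the transpose.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), we induct on $\sigma\in S_n$, first by length and then by decreasing lexicographic order. For the identity there is only one object. Otherwise choose a descent $\alpha$ of $\sigma$ and let $\pi=\sigma s_\alpha$. By Theorem~\ref{thm:Huang}, every element of $\DBPD_0(\sigma)$ is the image under a Monk map of an object with permutation $\pi$ or $\pi t_{s,\alpha}$. The first permutation is shorter than $\sigma$. The second lies in $S_n$, has the same length as $\sigma$, and is lexicographically larger. So the family is determined on $\DBPD_0(\sigma)$.

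Transposition permutes the Monk maps in both models, so (2) follows from (1).

The main theorem of \cite{GH} says that $\varphi$ commutes with the maps $x_\alpha\ins$ and $m_{s,\alpha}$. The induction above, restricted to objects without $y$-tokens, uses only these maps. This proves the first part of (3), and (2) gives the second.
\end{proof}

One might hope for the same theorem with super pipe dreams as the target. There the obvious procedure moves $x$-tokens to the right and $y$-tokens down. For $\pi=132$ and $\alpha=1$, it simply puts the new token on a cross at $(1,1)$, as in the cotransition formula \cite{Knu}. This already cannot be matched.

\begin{prop}\label{prop:no}
No family of weight-preserving bijections $\DBPD_0(\sigma)\to\SPD_0(\sigma)$, $\sigma\in S_3$, carries the map $x_1\ins$ on $\DBPD_0(132)$ to the map that adds a cross with token $x_1$ at $(1,1)$.
\end{prop}

\begin{proof}
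Each model has exactly one object with permutation $132$ and weight $y_1$. In the bumpless model its blank is at $(1,1)$. The token $x_1$ stops at $(1,2)$, and the min-droop has as its target the $\rt$-tile of pipe $3$ at $(2,3)$. The result has permutation $312$. The super pipe dream has its cross at $(2,1)$, and adding a cross at $(1,1)$ gives the permutation $s_1s_2=231$.
\end{proof}

\subsection{The structure of a strip}

Let $D$ and $\rho=\rho_r$ be as in Lemma~\ref{lem:commute}, and let $x$ be the variable being moved. The \emph{strip} of $D$ consists of rows $r$ and $r+1$ of the grid, called upper and lower; we say it has \emph{type U}. The strip of $\rho D$ consists of the same rows together with the new switch; it has \emph{type L}. Thus an upper blank can carry $x$ only in type U, and a lower blank only in type L.

We consider fillings of the strip in which no two pipes cross twice, each blank carries one token, and no $\jt$-tile carries a token. A single bump is allowed for now.

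A pipe $q$ meeting the strip enters from below in a column $a_q$. It leaves through the top in a column $b_q\ge a_q$, or it leaves to the east. In the latter case we put $b_q=\infty$ for the upper exit and $b_q=\infty'$ for the lower exit, with $\infty<\infty'$. The \emph{interval} of $q$ is $I_q=[a_q,b_q]$.

Two pipes cross in the strip exactly when one interval is nested in the other. We call $q$ \emph{inner} if $I_q$ is nested in another interval, and \emph{outer} otherwise. A column is \emph{free} for $q$ if it lies in $I_q$ and in no other interval. The \emph{step} of $q$ is the column in which it passes from the lower to the upper row, if there is one. An outer pipe with $b_q\ne\infty'$ has a step. We record four observations.

\begin{enumerate}[(S1)]
\item At a $+$-tile, the vertical pipe is the nested one, since it arrives from the southeast side. So if $I_q\subset I_{q'}$, the two pipes cross in the lower tile of column $a_q$, in the upper tile of column $b_q$, or in the switch. In the last two cases $q$ has no $\rt$-turn in the upper row.
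\item A column met by two pipes contains no blank. Indeed, if they share a tile, then one of them uses the edge between the two tiles.
\item The step of an outer pipe $q$ is free for $q$, unless that column contains the bump. Indeed, a second pipe in that column would cross $q$ horizontally, contradicting (S1).
\item A free column of $q$ has an upper blank if it lies left of the step, or if there is no step. It has a lower blank if it lies right of the step. The step has no blank.
\end{enumerate}

\begin{lemma}\label{lem:rigid}
A filling of the strip of a given type, with no bump, is determined by its intervals and its weight.
\end{lemma}

\begin{proof}
The weight tells us the number of $y$-tokens in each column. Let $q$ be outer. In type U, every lower blank carries a $y$-token. By (S3) and (S4), the step of $q$ is the last free column without a $y$-token, unless $b_q=\infty'$, in which case there is no step. In type L, every upper blank carries a $y$-token. So the step is the first free column without a $y$-token, and there is no step if no such column exists.

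Now let $q$ be nested in an outer pipe $q'$. The step of $q'$ is not in $I_q$, so $q'$ stays in one row along $I_q$. If this is the lower row, then $q$ steps at $a_q$. If it is the upper row, then $q$ stays in the lower row until column $b_q$ or the switch. This determines all pipes and the state of the switch. Finally, each column has at most one blank in the live row, and the number of $y$-tokens in the column decides what it carries.
\end{proof}

Call two bump-free fillings, one of each type, \emph{matched} if they have the same intervals and weight. The row move preserves the weight and the permutation of the strip. So the strips of $D$ and $\rho D$ are matched, and by Lemma~\ref{lem:rigid} this property characterizes $\rho D$.

\subsection{Row moves and the Monk procedure}\label{sub:commute}

A \emph{visit} is a maximal period during which the Monk procedure acts in the strip. It begins with one of four \emph{entries}:
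\begin{enumerate}[(E1)]
\item a min-droop begun above the strip reaches it, moving $b_p$ to the right;
\item the token $x$ arrives from the east along $p$;
\item a $y$-token arrives from below along $p$;
\item a crossing in the strip is undone, either at the start or because of a new crossing outside the strip.
\end{enumerate}
Write $[a,b]$ for the interval of $p$ during the visit. For (E1), $b$ is the new column. For (E4), intervals are read after the crossing is undone. Call $q$ a \emph{right neighbor} of $p$ if $a<a_q\le b<b_q$. A visit ends with one of three \emph{exits}:
\begin{itemize}
\item \emph{top}: the token $y_b$ leaves through the top of the strip;
\item \emph{down}: a min-droop continues below the strip;
\item \emph{cross with $q$}: a new crossing is made between $p$ and a pipe $q$ that does not otherwise cross $p$ in the strip. Such a $q$ is a right neighbor.
\end{itemize}
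The intervals do not change between the entry and the exit.

\begin{lemma}\label{lem:droop}
Suppose that, during a visit, step \textup{(M2)} is applied at an $\rt$-turn of $p$ in the strip.
\begin{enumerate}[(a)]
\item If the turn is in the lower row, or if $p$ is inner, then the exit is down.
\item Suppose that $p$ is outer and the turn is in the upper row, in column $c$. If $b=\infty'$, or if some free column of $p$ right of $c$ holds the token $x$, then the exit is down. Otherwise the exit is top or cross.
\end{enumerate}
\end{lemma}

\begin{proof}
A min-droop from the lower row leaves the strip. If $p$ is inner and has a turn in the upper row, then by (S1) the tile under the turn is $+$. So that min-droop leaves the strip too. This proves (a).

In (b), the tile under the turn is not $+$, by (S1). So the target is the lower tile of the next column $c'$ whose upper tile is not $+$. The columns strictly between $c$ and $c'$ are not free. There are four possibilities.
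\begin{itemize}
\item The target is a blank carrying $x$. This token slides west to the turn of $p$ in the lower row, and the exit is down by (a).
\item The target is a blank carrying $y_{c'}$. This token slides north. If $c'=b$, the exit is top. Otherwise (M2) is applied in the upper row in column $c'$.
\item The target is the $\rt$-tile of a pipe $q$ with $b_q>b$. The exit is cross with $q$.
\item The target is the $\rt$-tile of a pipe $q$ nested in $p$. By (S1), the old crossing is in the upper tile of column $b_q$ or in the switch. In the first case, (M2) is next applied in the upper row in column $b_q$, and no column from $c'$ to $b_q$ is free. In the second case $b=\infty'$, and the token $x$ of the switch slides to the turn of $p$ in the lower row, so the exit is down.
\end{itemize}
Thus the step of $p$ moves strictly to the right and visits the free columns in order. The exit is down as soon as a token $x$ is released, and in no other case. A top or cross exit happens only after all free columns of $p$ have been visited. If $b=\infty'$, top and cross exits are impossible. This proves (b).
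\end{proof}

\begin{lemma}\label{lem:exit}
Suppose two matched fillings are visited through the same entry. Then the two visits have the same exit.
\end{lemma}

\begin{proof}
We show that the exit depends only on the entry, the intervals and the weight, and not on the type.

\medskip
\noindent\textbf{Case (E1).} Consider column $b$ just before the min-droop. Its top edge is vacant, so every pipe meeting it leaves it to the east, and there are at most two such pipes. The target is its highest tile that is not horizontal. If both tiles are horizontal, the min-droop continues below the strip.

\smallskip
\noindent\emph{No pipe meets column $b$.} We claim that the exit is top. The target is the upper blank, and the claim is clear if it carries $y_b$. Otherwise it carries $x$, the type is U, and the token slides to the turn of $p$ in the upper row. Now $p$ is outer and has no right neighbor, and the lower row holds no $x$. Lemma~\ref{lem:droop}(b) gives the exit top.

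\smallskip
\noindent\emph{Two pipes meet column $b$.} If both come from the west, both tiles are horizontal and the exit is down. Otherwise one of them, $q$, has $a_q=b$. The target is then the $\rt$-tile of $q$, and the exit is cross with $q$.

\smallskip
\noindent\emph{Exactly one pipe $q$ meets column $b$.} The target is the blank of this column if there is one, and the $\rt$-tile of $q$ otherwise. If the strip contains $y_b$, the exit is top. Assume it does not, so that the target is the $\rt$-tile of $q$ or a blank carrying $x$.

If $a_q<a$, then $p$ is nested in $q$. Either the token $x$ slides to a turn of $p$, or the new crossing with $q$ causes the old one to be undone. In both cases the exit is down by Lemma~\ref{lem:droop}(a).

If $a_q>a$, then $p$ is outer and $q$ is its only right neighbor. We claim that the exit is cross with $q$. This is immediate if the target is the $\rt$-tile. If the target is a blank, it is the upper tile, because $p$ does not cross $q$. So the type is U, and Lemma~\ref{lem:droop}(b) gives an exit top or cross. Top is impossible, since $y_b$ is absent.

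\medskip
\noindent\textbf{Case (E2).} Here $b=\infty$. Let $q$ be the pipe with $b_q=\infty'$.

If $a_q<a$, then $p$ is inner. The token either reaches an $\rt$-turn of $p$, or it fills the switch and causes the crossing of $p$ and $q$ in the grid to be undone. In both cases the exit is down by Lemma~\ref{lem:droop}(a).

If $a_q>a$, then $p$ is outer, and we claim that the exit is cross with $q$. In type L the switch is empty, and the token fills it. In type U the token reaches the turn of $p$ in the upper row. The claim then follows from Lemma~\ref{lem:droop}(b), because $b=\infty$ rules out the exit top.

\medskip
\noindent\textbf{Cases (E3) and (E4).} In (E3) with $a=b$, the token passes straight through and the exit is top. In all other cases (M2) is applied at a turn of $p$ in the strip. (If the undone crossing is the switch, its token first slides to the turn in the lower row.) If $p$ is inner or $b=\infty'$, the exit is down by Lemma~\ref{lem:droop}.

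So assume that $p$ is outer and $b\ne\infty'$. We claim that the exit is down if and only if the following condition fails:
\begin{equation}\tag{$\ast$}\label{eq:star}
\text{every free column of $p$ holds a $y$-token.}
\end{equation}
In (E3), the arriving token is counted as lying in column $a$. The condition depends only on the entry, the intervals and the weight.

Suppose first that the turn is in the lower row. Then the exit is down. The step of $p$ lies right of column $a$, so by (S3) and (S4) it is a free column with no token. Hence \eqref{eq:star} fails.

Suppose next that the turn is in the upper row, in column $c$. In (E3) we have $c=a$, and this column holds the arriving token. In (E4), the other pipe $q$ of the bump has $a_q<a$ and $b_q=c$, so no column up to $c$ is free. In both cases, \eqref{eq:star} says that the lower blanks in the free columns right of $c$ all carry $y$-tokens. The claim now follows from Lemma~\ref{lem:droop}(b).

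It remains to identify the exit when \eqref{eq:star} holds. If $p$ has no right neighbor, the exit is top. If $p$ has a right neighbor, the exit is not top: either $b=\infty$, or column $b$ contains no blank by (S2). Moreover the right neighbor is unique. This is clear for $b=\infty$. For finite $b$, column $b$ contains no bump, so two right neighbors would force both of its tiles to be $+$, and $p$ would be inner. Hence the exit is cross with that neighbor.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:commute}]
Run the Monk procedure on $D$ and on $\rho D$ in parallel. We show that, between visits, the two diagrams agree outside the strip and have matched strips. This holds at the start.

The intervals determine how the strip connects its pipes, and which pairs of pipes cross in it. So the two runs perform the same steps outside the strip, and they begin each visit with the same entry. By Lemma~\ref{lem:exit}, the two visits have the same exit.

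After the exit, neither strip has a bump or a double crossing. The two strips have gained and lost the same tokens, so they have the same weight. They also have the same intervals:
\begin{itemize}
\item The exit top leaves the intervals unchanged.
\item The exit cross with $q$ exchanges $b_p$ and $b_q$.
\item The exit down moves $a_p$ to the next column on its right whose bottom edge is vacant. This follows from the shape of the min-droop rectangle, and it also shows that the min-droop is completed in the same way below both strips.
\end{itemize}
So the strips are matched again, and the two runs continue identically outside them.

When the run on $D$ stops at $E$, the run on $\rho D$ therefore stops at a diagram that agrees with $E$ outside the strip and whose strip is matched with that of $E$. By Lemma~\ref{lem:rigid}, this diagram is $\rho E$.
\end{proof}

\begin{thebibliography}{99}

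\bibitem{BB}
N.~Bergeron and S.~Billey.
\newblock RC-graphs and Schubert polynomials.
\newblock {\em Experiment. Math.}, 2(4):257--269, 1993.

\bibitem{BHY}
S.~Billey, A.~Holroyd, and B.~Young.
\newblock A bijective proof of Macdonald's reduced word formula.
\newblock {\em Algebr. Comb.}, 2(2):217--248, 2019.

\bibitem{BJS}
S.~Billey, W.~Jockusch, and R.~Stanley.
\newblock Some combinatorial properties of Schubert polynomials.
\newblock {\em J. Algebraic Combin.}, 2(4):345--374, 1993.

\bibitem{BS}
V.~Buciumas and T.~Scrimshaw.
\newblock Double Grothendieck polynomials and colored lattice models.
\newblock {\em Int. Math. Res. Not.}, 2022.

\bibitem{Den}
H.~Dennin.
\newblock Cauchy identities for Grothendieck polynomials and a dual RSK correspondence through pipe dreams.
\newblock arXiv:2506.21052, 2025.

\bibitem{FK}
S.~Fomin and A.~N. Kirillov.
\newblock Grothendieck polynomials and the Yang--Baxter equation.
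\newblock In {\em Formal Power Series and Algebraic Combinatorics}, DIMACS, 1994.

\bibitem{GH}
Y.~Gao and D.~Huang.
\newblock The canonical bijection between pipe dreams and bumpless pipe dreams.
\newblock {\em Int. Math. Res. Not.}, 2023(21):18629--18663, 2023. arXiv:2108.11438.

\bibitem{Hua}
D.~Huang.
\newblock Bijective proofs of Monk's rule for Schubert and double Schubert polynomials with bumpless pipe dreams.
\newblock {\em Electron. J. Combin.}, 2023. Numbering follows arXiv:2010.15048.

\bibitem{HSY}
D.~Huang, M.~Shimozono, and T.~Yu.
\newblock Marked bumpless pipedreams and compatible pairs.
\newblock {\em Comb. Theory}. arXiv:2407.18160.

\bibitem{Knu}
A.~Knutson.
\newblock Schubert polynomials, pipe dreams, equivariant classes, and a co-transition formula.
\newblock arXiv:1909.13777, 2019.

\bibitem{KU}
A.~Knutson and G.~Udell.
\newblock Interpolating between classic and bumpless pipe dreams.
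\newblock {\em S\'em. Lothar. Combin.}, 89B:Art.~89, 2023.

\bibitem{KZJ}
A.~Knutson and P.~Zinn-Justin.
\newblock Hybrid pipe dreams for the lower-upper scheme.
\newblock arXiv:2509.01857, 2025.

\bibitem{LLS}
T.~Lam, S.~J. Lee, and M.~Shimozono.
\newblock Back stable Schubert calculus.
\newblock {\em Compos. Math.}, 157(5):883--962, 2021.

\bibitem{Lit}
D.~Little.
\newblock Combinatorial aspects of the Lascoux--Sch\"utzenberger tree.
\newblock {\em Adv. Math.}, 174(2):236--253, 2003.

\bibitem{Wei}
A.~Weigandt.
\newblock Bumpless pipe dreams and alternating sign matrices.
\newblock {\em J. Combin. Theory Ser. A}, 182:105470, 2021.

\bibitem{Xio}
R.~Xiong.
\newblock Puzzle model for bumpless pipe dream.
\newblock arXiv:2012.10909, 2020.

\bibitem{Yu}
T.~Yu.
\newblock Embedding bumpless pipedreams as Bruhat chains.
\newblock arXiv:2407.05904, 2024.

\end{thebibliography}
\end{document}
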